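\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\F}{\mathrm F}
\newcommand{\Fp}{\mathrm F^*}
\newcommand{\C}{\mathrm C}
\newcommand{\Op}{\mathrm O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Abelian quotients and orbit sizes]{A short proof of the orbit bound for abelian quotients of subgroups of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite group with $\F(G)=\Fp(G)$, acting faithfully and completely reducibly on a finite module. Yang recently showed that every subgroup $U$ of $G$ has an orbit of size at least $|U/U'|$. His proof depends on a classification of primitive solvable linear groups and on machine computation. We give a short proof that uses only textbook results. Its main step reduces the action of a $p$-subgroup of $G$ to a coprime action.
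\end{abstract}
\maketitle

\section{Introduction}
When a finite group $H$ acts on a finite set $\Omega$, let $m_H(\Omega)$ denote the size of a largest orbit. Keller and Yang \cite{KY} showed that $|G/G'|\leq m_G(V)$ for a solvable group $G$ and a finite faithful completely reducible $G$-module $V$. They also made two conjectures about the abelian quotients of subgroups of linear groups. In 2022 Yang disproved both and proposed revised forms; see \cite[Section~1]{Yang26} for this history. He has now established the first revised conjecture, which implies the second.

\begin{theorem}[{\cite[Theorem~1.1]{Yang26}}]\label{thm:main}
Suppose that the finite group $G$ satisfies $\F(G)=\Fp(G)$ and acts faithfully and completely reducibly on a finite module $V$, where mixed characteristic is allowed. Then every subgroup $U$ of $G$ satisfies
\[
 |U/U'|\leq m_U(V).
\]
\end{theorem}

The obstacle is that $U$ need not act completely reducibly. The proof in \cite{Yang26} passes to solvable groups and analyzes a minimal counterexample. It quotes the theorem of \cite{KY}, a regular-orbit theorem from \cite{Yang11}, and the Holt--Yang classification of the primitive solvable linear groups without a regular orbit \cite{HY}. The exceptional groups of that classification are then checked with GAP.

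We give a proof that needs none of these. It rests on the following statement, which removes the obstacle directly.

\begin{theorem}\label{thm:transfer}
Let $G$ and $V$ be as in Theorem~\ref{thm:main}, and let $P$ be a $p$-subgroup of $G$. There are a subgroup $Q\leq P$ and a finite faithful $Q$-module $M$ of order prime to $p$ with the following property: for each $y\in M$ there is $v\in V$ such that
\[
 \C_P(v)=\C_Q(y).
\]
\end{theorem}

To prove it we restrict attention to one orbit of $\Op_{p'}(\F(G))$ on the $p$-part of $V$. This orbit is a coset space of a nilpotent $p'$-group, and an argument of Hartley and Turull \cite{HT} identifies it, as a set with operators, with a coprime module. Isaacs \cite{Isaacs99} used their lemma in the study of large orbits of coprime actions. Its application to such an orbit, in order to treat the defining characteristic, is the new point here.

The other ingredients are known in substance, and we prove them in full. Section~2 reduces Theorem~\ref{thm:main} to $p$-subgroups of class at most two, and Section~3 treats coprime actions of such groups. Theorem~\ref{thm:transfer} is proved in Section~4 and Theorem~\ref{thm:main} in Section~5. Apart from elementary group theory and the basic facts on semisimple modules, we use only the inclusion $\C_G(\Fp(G))\leq\Fp(G)$, which holds in every finite group \cite[Chapter~9]{IsaacsBook}.

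Groups are finite and act on the right. A \emph{module} is always finite, and its additive group is a direct sum of elementary abelian groups. We write $V=V_p\oplus V_{p'}$, where $V_p$ is the $p$-part of $V$, and we regard $V_p$ as a vector space over $\mathbb F_p$.

\section{Two reductions}
The first lemma is due to Thompson \cite{Thompson} for $p$-groups; see \cite{Sabatini} for arbitrary groups. Thompson's result is also used in \cite{Yang26}. We include the standard argument.

\begin{lemma}\label{lem:class2}
Every group $U$ has a subgroup $H$ with $H'\leq Z(H)$ and $|H/H'|\geq|U/U'|$.
\end{lemma}
\begin{proof}
Take $H\leq U$ of least order with $|H/H'|\geq|U/U'|$. Then
\begin{equation}\label{eq:strict}
 |L/L'|<|H/H'|\qquad\text{for all }L<H.
\end{equation}
If some maximal subgroup $L$ of $H$ satisfied $LH'=H$, then $H/H'$ would be a quotient of $L/L'$, against \eqref{eq:strict}. So all maximal subgroups contain $H'$ and are normal, and $H$ is nilpotent.

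We show that a nilpotent group $H$ satisfying \eqref{eq:strict} has $[H',H]=1$. If not, choose $N\lhd H$ of prime index in $[H',H]$. As $N\leq H'$, the group $H/N$ inherits \eqref{eq:strict}. We may therefore assume that $D=[H',H]$ has prime order, and so is central. Put
\[
 L=\C_H(H')<H,\qquad Y=H'\cap Z(H).
\]
Commutation induces a nondegenerate bimultiplicative pairing $H'/Y\times H/L\to D$, whence $|H':Y|=|H:L|$. Since $[H,L,L]\leq[H',L]=1$, the three subgroups lemma gives $L'\leq Y$. Thus $|L/L'|\geq|L|/|Y|=|H/H'|$, contradicting \eqref{eq:strict}.
\end{proof}

The second lemma lets us handle the Sylow subgroups of a nilpotent group one at a time. Tensor decompositions are a familiar tool for this purpose; compare \cite[Section~3]{Keller} for irreducible modules. Here the module need not be completely reducible.

\begin{lemma}\label{lem:product}
Let $A$ and $B$ have coprime orders, let $V$ be a module for $A\times B$, and let $v,w\in V$. Then some $u\in V$ satisfies
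\[
 \C_{A\times B}(u)\leq\C_A(v)\times\C_B(w).
\]
\end{lemma}
\begin{proof}
By coprimeness, $\C_{A\times B}(u)=\C_A(u)\times\C_B(u)$ for all $u$. If $V$ is a direct sum of submodules, it suffices to prove the lemma for each summand. So we may assume that $V$ has a single characteristic, and by symmetry that it does not divide $|B|$. The homogeneous components of $V_B$ are $A$-invariant, so we may also assume that $V_B$ is a sum of copies of one irreducible module $S$. Then $K=\operatorname{End}_B(S)$ is a finite field and
\[
 V\cong S\otimes_K T,\qquad T=\operatorname{Hom}_B(S,V),
\]
with $B$ acting $K$-linearly on the first factor and $A$ on the second.

Let $d=\min(\dim_KS,\dim_KT)$. Every element of $S\otimes_KT$ is a sum of at most $d$ pure tensors. Hence there are linearly independent $s_1,\dots,s_d\in S$ and linearly independent $t_1,\dots,t_d\in T$ with
\[
 v\in S\otimes\langle t_1,\dots,t_d\rangle_K,\qquad
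 w\in\langle s_1,\dots,s_d\rangle_K\otimes T.
\]
Put $u=\sum_i s_i\otimes t_i$. An element of $A$ that fixes $u$ fixes every $t_i$, because the $s_i$ are independent, and so it fixes $v$. In the same way $\C_B(u)$ fixes $w$.
\end{proof}

\section{The coprime case}
The next result is a special case of the theorem of \cite{KY}. We prove it directly, by controlling the support of a vector in a system of imprimitivity. That device is standard and also appears in \cite[Section~3]{Yang26}.

\begin{proposition}\label{prop:coprime}
Let $P$ be a $p$-group with $P'\leq Z(P)$, and let $M$ be a faithful $P$-module of order prime to $p$. Then $|\C_P(u)|\leq|P'|$ for some $u\in M$.
\end{proposition}
\begin{proof}
We use induction on $|M|$, the case $M=0$ being trivial. Suppose that $M=W_1\oplus W_2$ with nonzero submodules $W_1,W_2$. Then $N=\C_P(W_1)$ is faithful on $W_2$. Induction, applied to $P/N$ on $W_1$ and to $N$ on $W_2$, gives $u_i\in W_i$ with
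\[
 |\C_P(u_1):N|\leq|P':P'\cap N|,\qquad
 |\C_N(u_2)|\leq|N'|\leq|P'\cap N|.
\]
The group $C=\C_P(u_1+u_2)$ then has order $|CN:N|\,|C\cap N|\leq|P'|$.

By Maschke's theorem we may now assume that $M$ is irreducible. Then no nonidentity element of $Z=Z(P)$ fixes a nonzero vector. Choose $0\neq y\in M$ and put $B=\C_P(y)$, so that $B\cap Z=1$. If $B=1$ we are done. Otherwise $T=\C_P(B)$ is a proper subgroup of $P$, and it is normal since it contains $P'$. Let $x_1=1,x_2,\dots,x_n$ be a transversal for $T$ in $P$, where $n\geq2$, and put
\[
 M_i=\C_M(B^{x_i})=\C_M(B)x_i.
\]

We claim that the sum of the $M_i$ is direct. If $i\neq j$, then $b^{x_i}\neq b^{x_j}$ for some $b\in B$. The element $(b^{x_j})^{-1}b^{x_i}\neq1$ lies in $P'\leq Z$ and centralizes $M_i\cap M_j$, so $M_i\cap M_j=0$. Next, $B'\leq B\cap Z=1$, so $BZ$ is an abelian normal subgroup of $P$. It contains every $B^{x_i}$, and therefore each $M_i$ is a sum of homogeneous components of $M_{BZ}$. No component occurs in two of the $M_i$, and the claim follows. Note that $P/T$ permutes the nonzero subspaces $M_i$ regularly.

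Now put
\[
 u=yx_1+\dots+yx_{n-1},
\]
and let $g\in\C_P(u)$. Since $M_n$ is the only summand in which $u$ has component zero, $g$ stabilizes $M_n$. Hence $g\in T$, so $g$ stabilizes every $M_i$ and fixes $yx_i$ for $i<n$. Thus $g\in B$, and for $i<n$ we have $x_igx_i^{-1}\in B$ and
\[
 g^{-1}x_igx_i^{-1}\in B\cap P'=1.
\]
So $\C_P(u)$ is contained in $B$ and centralizes $T,x_1,\dots,x_{n-1}$. It follows that the homomorphism
\[
 \C_P(u)\to P',\qquad g\mapsto[g,x_n],
\]
has kernel contained in $B\cap Z=1$. Therefore $|\C_P(u)|\leq|P'|$.
\end{proof}

\section{The non-coprime case}
Hartley and Turull \cite{HT} showed that a group admitting a coprime group of operators can be replaced by an abelian group without changing the permutation action of the operators. We need a version for coset spaces, which we prove by the same method of counting fixed points.

\begin{lemma}\label{lem:cosets}
Let a $p$-group $Q$ act by automorphisms on a nilpotent $p'$-group $R$, and let $L\leq R$ be $Q$-invariant. Then the set $\Omega$ of right cosets of $L$ in $R$ is isomorphic, as a $Q$-set, to a $Q$-module of order prime to $p$.
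\end{lemma}
\begin{proof}
Take a chain $L=R_0<R_1<\dots<R_n=R$ of $Q$-invariant subgroups that cannot be refined. As $R$ is nilpotent, the normalizer of $R_{i-1}$ in $R_i$ is larger than $R_{i-1}$. It is $Q$-invariant, so $R_{i-1}\lhd R_i$. The factor $R_i/R_{i-1}$ is nilpotent and characteristically simple, hence elementary abelian. Thus
\[
 M_0=\bigoplus_{i=1}^nR_i/R_{i-1}
\]
is a $Q$-module of order prime to $p$.

Let $S\leq Q$, and let $D\leq E$ be $Q$-invariant subgroups of $R$. An $S$-invariant coset of $D$ has size prime to $p$, so it contains a point fixed by the $p$-group $S$. Hence exactly $|\C_E(S):\C_D(S)|$ right cosets of $D$ in $E$ are $S$-invariant. The number of fixed points of $S$ on $\Omega$ is therefore
\[
 |\C_R(S):\C_L(S)|=\prod_{i=1}^n|\C_{R_i}(S):\C_{R_{i-1}}(S)|=|\C_{M_0}(S)|.
\]
By downward induction on $|S|$, the sets $\Omega$ and $M_0$ have equally many points with stabilizer exactly $S$. So they have equally many orbits of each isomorphism type, and they are isomorphic $Q$-sets.
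\end{proof}

In the following proof, faithfulness comes from the inclusion $\C_G(\F(G))\leq\F(G)$, as it does in the argument of Carlip \cite{Carlip} used in \cite[Section~5]{Yang26}.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
A normal $p$-subgroup acts trivially on irreducible modules of characteristic $p$. So $\Op_p(G)$ centralizes $V_p$, and
\begin{equation}\label{eq:Op}
 \Op_p(G)\text{ acts faithfully on }V_{p'}.
\end{equation}
Write $\F(G)=\Op_p(G)\times R$, where $R$ is a nilpotent normal $p'$-subgroup of $G$. By Maschke's theorem, $V_p=W_1\oplus\dots\oplus W_k$ with irreducible $R$-submodules $W_i$. Choose $0\neq w_i\in W_i$, and let $\Omega$ be the $R$-orbit of $w_1+\dots+w_k$. (If $V_p=0$, then $\Omega=\{0\}$.) The projection of $\Omega$ to $W_i$ spans $W_i$. Hence
\begin{equation}\label{eq:base}
 \text{an element of $R$ that fixes $\Omega$ pointwise centralizes $V_p$.}
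\end{equation}

Let $Q$ be the setwise stabilizer of $\Omega$ in $P$. Since $P$ permutes the $R$-orbits on $V_p$, we have $\C_P(\omega)\leq Q$ for every $\omega\in\Omega$. As $p\nmid|\Omega|$, the group $Q$ fixes some $\omega_0\in\Omega$. Then $L=\C_R(\omega_0)$ is $Q$-invariant, and $Lr\mapsto\omega_0r$ is a $Q$-equivariant bijection from the right cosets of $L$ in $R$ to $\Omega$. Lemma~\ref{lem:cosets} provides a $Q$-module $M_0$ of order prime to $p$ and a $Q$-equivariant bijection $\varphi\colon M_0\to\Omega$. Put
\[
 M=M_0\oplus V_{p'}.
\]
For $y=(y_0,w)\in M$, the vector $v=\varphi(y_0)+w\in V$ satisfies
\[
 \C_P(v)=\C_P(\varphi(y_0))\cap\C_P(w)=\C_Q(y_0)\cap\C_Q(w)=\C_Q(y).
\]

It remains to show that $Q$ is faithful on $M$. Let $g\in\C_Q(M)$, so that $g$ fixes $\Omega$ and $V_{p'}$ pointwise. Both sets are $R$-invariant, so the subgroup $[R,g]$ of $R$ also fixes them pointwise. By \eqref{eq:base} it centralizes $V$, and thus $[R,g]=1$. Similarly, the subgroup $[\Op_p(G),g]$ of $\Op_p(G)$ centralizes $V_{p'}$, and it is trivial by \eqref{eq:Op}. Since $\F(G)=\Fp(G)$, we obtain
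\[
 g\in\C_G(\F(G))\leq\F(G).
\]
Being a $p$-element, $g$ lies in $\Op_p(G)$. Now \eqref{eq:Op} gives $g=1$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:class2}, there is $H\leq U$ with $H'\leq Z(H)$ and $|U/U'|\leq|H/H'|$. Write $H=P_1\times\dots\times P_k$ as the product of its Sylow subgroups. For each $i$, apply Theorem~\ref{thm:transfer} to $P_i$, and then apply Proposition~\ref{prop:coprime} to the resulting subgroup $Q_i\leq P_i$ and its faithful coprime module. This gives $v_i\in V$ with
\[
 |\C_{P_i}(v_i)|\leq|Q_i'|\leq|P_i'|.
\]
Repeated use of Lemma~\ref{lem:product} yields $v\in V$ with $\C_H(v)\leq\prod_i\C_{P_i}(v_i)$. Hence $|\C_H(v)|\leq\prod_i|P_i'|=|H'|$, and
\[
 |U/U'|\leq|H/H'|\leq|H:\C_H(v)|\leq m_U(V).\qedhere
\]
\end{proof}

\begin{remark}
Complete reducibility was used only to obtain \eqref{eq:Op} for each prime. This condition also holds when $V$ is any faithful module in a single characteristic $r$ and $\Op_r(G)=1$. The same proof therefore gives the second revised conjecture, which asserts $|U/U'|\leq m_U(V)$ for such $V$ when $\F(G)=\Fp(G)$. That conjecture also allows vector spaces over infinite fields, but these are not finite unions of proper subspaces, so $U$ has a regular orbit on them.
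\end{remark}

\end{document}
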